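\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SVF}{\mathrm{SVF}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Asymptotic Optimality of the Smallest-Variance-First Rule for Appointment Sequencing with Optimized Arrival Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finding the best order in which to book jobs with random durations is a long-standing problem in appointment scheduling, and the standard heuristic is to book the smallest variance first.
We prove that this rule is asymptotically optimal when the appointment times are also optimized.
For durations from one location-scale family and comparable variances, its relative optimality gap on $n$ jobs is $O(n^{-1/13})$, uniformly over idle-time costs from constant to linear in $n$.
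As the idle-time cost grows, asymptotic optimality extends to unrelated duration distributions and job-specific waiting costs, and in the limiting Brownian model the rule is exactly optimal.
The proofs combine a coupling for suprema of random walks, introduced by Goldberg et al.\ for lost-sales inventory models, with a new rearrangement inequality for reflected Brownian motion.
\end{abstract}

\section{Introduction}

This paper studies the single-server appointment problem with independent random durations.
Before a session begins, a planner chooses an order for $n$ jobs and an arrival time for each.
A job that arrives while the server is busy must wait, and a server that finishes early must idle until the next arrival.
The goal is to minimize the expected total cost of waiting and idling.

The model goes back to Bailey \cite{Bailey} and is basic to the planning of clinics and operating rooms; see the surveys \cite{GD,AJK}.
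For a fixed order, choosing the times is a convex problem with a well-developed theory \cite{BQ}.
For identically distributed jobs, asymptotically optimal schedules and the performance of constant time allowances are studied by Armony et al.\ \cite{AAH} and Zhou et al.\ \cite{ZDHW}.
Choosing the order is much less understood, since the value of each of the $n!$ orders is itself the solution of a stochastic program.

The usual recommendation is the smallest-variance-first (SVF) rule.
Weiss \cite{Weiss} and Gupta \cite{Gupta} established its optimality for two jobs under distributional assumptions.
For more jobs, its optimality has been conjectured or supported numerically, for example by Wang \cite{Wang} for exponential durations and by Denton et al.\ \cite{DVV} for surgical data.
Mak et al.\ \cite{MRZ} proved it optimal, under an additional condition, in a robust model where only means and variances are known.
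Ordering problems in a different robust model are treated in \cite{SU,GS}.
In the stochastic model, Kong et al.\ \cite{KLTZ} showed that the rule can fail to be optimal.

The closest earlier result is due to de Kemp, Mandjes and Olver \cite{dKMO}.
For durations comparable in the dilation order, they bound the ratio of the cost of SVF to that of the best order.
They also prove that this ratio tends to one under the \emph{mean-based} schedule, in which each job is allotted exactly its mean duration.
When the times are optimized, their guarantees are ratios larger than one, for location-scale families, that depend on the cost parameters.
The two settings differ substantially: for comparable jobs and fixed costs, the mean-based schedule has cost of order $n^{3/2}$, whereas an optimized schedule has cost of order $n$.
To our knowledge, it has remained open whether SVF is asymptotically optimal once the times are optimized.

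We answer this question affirmatively.
Let $c$ be the cost of idling relative to waiting, and suppose the variances are within a bounded factor of one another.
For durations from a common location-scale family, SVF is within a factor $1+O(n^{-1/13})$ of optimal for every $c$ between a constant and a constant multiple of $n$.
For unrelated distributions and job-specific waiting costs, sorting by the ratio of variance to waiting cost is within a factor $1+O(c^{-1/6})$ of optimal.
This second result requires no stochastic ordering of the durations.
It rests on a proof that the rule is \emph{exactly} optimal in the Brownian version of the problem, for every session length.
We do not resolve the stronger conjecture that SVF is exactly optimal for each finite collection of exponential or normal jobs.

Our starting point is the work of Goldberg, Katz-Rogozhnikov, Lu, Sharma and Squillante \cite{GKLSS} on lost-sales inventory with long lead times.
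They show that no pipeline of orders can do much better than a constant one, because demand randomness washes out its fine structure.
Their proof evaluates the maxima associated with an arbitrary pipeline at the indices that are maximizing for the constant pipeline, and then counts how often each order is used.
A vector of appointment times plays the role of a pipeline here, and the same coupling shows that in a long session no order and schedule can do much better than SVF with constant standardized allowances.
That argument loses a boundary term, which dominates when $c$ is comparable to $n$.
Handling this regime requires the rearrangement inequality, which is our main technical contribution.

\subsection*{Outline of paper and overview of proof.}
Section~\ref{model} defines the model, and Section~\ref{main} states the results.
Section~\ref{dynamics} bounds the cost of SVF when each job receives its mean plus a constant multiple of its standard deviation (Lemma~\ref{upper}).
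Section~\ref{lower} gives lower bounds valid for every order.
In Lemma~\ref{coupling} we apply the coupling of \cite{GKLSS}, choosing the random indices so that the unknown appointment times cancel exactly.

Section~\ref{difference} compares an arbitrary order with the sorted one.
We first show that a small constant addition to every allowance absorbs the error in replacing the durations by Brownian increments (Lemmas~\ref{transfer} and \ref{strong}).
The central step is Theorem~\ref{rearrange}.
It says that if the mean waiting times of a Brownian schedule are rearranged into increasing order, then the expected idle time does not increase.
To prove it, we pass to a Legendre transform in which the mean waiting time becomes the location of a boundary, and apply a maximum principle to a minimum taken over \emph{sets} of times.
Once the waits are increasing, the largest waiting costs per unit of variance should come first, which is the SVF rule.

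Section~\ref{proofs} assembles these estimates, and Section~\ref{conclusion} lists open questions.
Section~\ref{appendix} is a technical appendix.

\section{Model description and problem statement}\label{model}

There are $n\ge2$ jobs with independent durations $D_1,\ldots,D_n$.
Let $X_j=D_j-\E[D_j]$ and $\sigma_j^2=\E[X_j^2]$.
Job $j$ has waiting cost $h_j$ per unit time, and idling costs $c$ per unit time.

Fix an order $\pi$, and relabel the jobs so that it is $1,\ldots,n$.
Job $k$ arrives at time $a_k$, with $a_1=0$, and starts as soon as it has arrived and job $k-1$ is complete.
Let $W_k$ be its waiting time and $L_k$ the total idle time before it starts.
Define
\[
S_k=\sum_{j<k}X_j,\qquad t_k=a_k-\sum_{j<k}\E[D_j].
\]
Job $k$ starts at time $\sum_{j<k}D_j+L_k$, so induction gives
\begin{equation}\label{lindley}
L_k=\max_{1\le j\le k}(t_j-S_j),\qquad W_k=L_k+S_k-t_k .
\end{equation}
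A \emph{schedule} is a vector $t\in\mathbb R^n$ with $t_1=0$.
Its cost, and the value of the order $\pi$, are
\[
J(t)=\sum_{k=1}^n h_k\E[W_k]+c\,\E[L_n],\qquad V(\pi)=\inf_t J(t).
\]
We use \eqref{lindley} as the definition for real-valued durations, so that normal durations are allowed.
For non-negative durations, requiring $a_1\le\cdots\le a_n$ does not change $V(\pi)$.
Indeed, replacing $a_k$ by $\max_{j\le k}a_j$ preserves all start times and can only reduce waits.
The sequencing problem is to find
\[
\OPT=\min_\pi V(\pi).
\]

\section{Main results}\label{main}

\subsection{Additional definitions and notations.}

The \emph{SVF order} sorts jobs by increasing $\sigma_j^2/h_j$, with ties broken arbitrarily.
We write $\SVF$ for its value.
When all $h_j$ are equal, this is the classical rule.

For $K\ge1$, call an instance \emph{$K$-regular} if, for all $j$,
\[
1\le\sigma_j\le K,\qquad 1\le h_j\le K,\qquad \E|X_j|^3\le K\sigma_j^3,\qquad K^{-1}\le c\le Kn .
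\]
The lower bounds on $\sigma_j$ and $h_j$ only fix the units of time and cost.
The durations have a \emph{common shape} if the variables $\xi_j=X_j/\sigma_j$ are identically distributed.
Examples include exponential, normal and uniform durations, and gamma or lognormal durations with a common coefficient of variation.
Throughout, $C$ denotes a finite constant that depends only on $K$ and may change from line to line.

We also define the Brownian model.
Let $B$ be a standard Brownian motion on $[0,T]$.
A \emph{barrier} is a Lipschitz function $b:[0,T]\to\mathbb R$ with $b(0)=0$.
In analogy with \eqref{lindley}, its idle time and mean wait are
\[
\Lambda_s=\max_{0\le u\le s}\big(b(u)-B_u\big),\qquad w(s)=\E[\Lambda_s]-b(s).
\]
For a bounded measurable function $g\ge0$ on $[0,T]$, let
\[
\cB(g)=\inf_b\Big\{\int_0^T g(s)w(s)\,ds+c\,\E[\Lambda_T]\Big\}.
\]
Here $s$ measures cumulative variance.
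Given an order $\pi$, put $v_k=\sum_{j\le k}\sigma_j^2$ and $T=v_n$, and let $g_\pi=h_k/\sigma_k^2$ on $[v_{k-1},v_k)$.
Changing the order rearranges $g_\pi$, and the SVF order produces its non-increasing rearrangement.
We write $g^\downarrow$ for the non-increasing rearrangement of $g$, and $|A|$ for the Lebesgue measure of $A$.

\subsection{Formal statement of results.}

\begin{theorem}\label{thmheavy}
Every $K$-regular instance satisfies
\[
\SVF/\OPT\le1+C\,c^{-1/6}.
\]
\end{theorem}

\begin{theorem}\label{thmlong}
Every $K$-regular instance with a common shape and $h_1=\cdots=h_n=1$ satisfies
\[
\SVF/\OPT\le1+C\,(c/n)^{1/7}.
\]
\end{theorem}

\begin{corollary}\label{coruniform}
Under the assumptions of Theorem~\ref{thmlong}, $\SVF/\OPT\le1+Cn^{-1/13}$.
\end{corollary}

Thus SVF is asymptotically optimal as $n\to\infty$, uniformly over $c\in[K^{-1},Kn]$.
In the Brownian model there is no error term.

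\begin{theorem}\label{thmbrown}
For every $T>0$, $c>0$ and bounded measurable $g\ge0$, we have $\cB(g^\downarrow)\le\cB(g)$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item In all four statements, each competing order is allowed its own optimal schedule.
\item Some upper bound on $c$ is necessary.
Let $h_j=1$.
Let half of the $X_j$ equal $\pm2$ with equal probability, and let the rest equal $-3$ with probability $1/4$ and $1$ otherwise.
Write $\underline S_k$ for the least possible value of $S_k$, and put $\delta=\max_k(t_k-\underline S_k)\ge0$.
Then $\E[L_n]\ge4^{-n}\delta$ and $\E[W_k]\ge-\underline S_k-\delta$.
Hence for $c\ge n4^n$ the schedule $t_k=\underline S_k$ is optimal, with cost $-\sum_k\underline S_k$.
SVF books the second type first, and $\SVF/\OPT\to11/9$.
\end{itemize}

\section{Session dynamics}\label{dynamics}

\subsection{General schedules.}

Put $d_i=t_{i+1}-t_i$, the time allotted to job $i$ in excess of its mean.
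With empty sums equal to zero, \eqref{lindley} becomes
\begin{equation}\label{lags}
W_k=\max_{0\le j\le k-1}\sum_{i=k-j}^{k-1}(X_i-d_i),\qquad
\E[L_n]=\E[W_n]+\sum_{i=1}^{n-1}d_i .
\end{equation}
We will use the following standard estimates, proved in the appendix.

\begin{lemma}\label{walk}
Let $\eta_1,\eta_2,\ldots$ be independent, with mean zero and $\E|\eta_i|^3\le\rho^3$, and let $R_j=\eta_1+\cdots+\eta_j$.
There is an absolute constant $C_0$ such that, for all integers $\ell\ge1$ and all $a>0$,
\[
\E\max_{j\le\ell}|R_j|^3\le C_0\rho^3\ell^{3/2},\qquad
\E\sup_{j\ge\ell}(R_j-aj)^+\le C_0\rho^3a^{-2}\ell^{-1/2}.
\]
If every $\eta_i$ has variance at least one, then also $\E|R_\ell|\ge\sqrt\ell/(C_0\rho^3)$.
\end{lemma}

\subsection{Constant standardized allowances.}

Suppose the durations have a common shape.
Extend $(\xi_i)$ to a doubly infinite i.i.d.\ sequence, and let $\Xi_j=\xi_1+\cdots+\xi_j$.
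For $\ell\in\{1,2,\ldots,\infty\}$, define
\[
f_\ell(r)=\E\sup_{0\le j\le\ell}(\Xi_j-jr).
\]

\begin{lemma}\label{upper}
Under the assumptions of Theorem~\ref{thmlong}, for every $r>0$,
\[
\SVF\le\big(f_\infty(r)+cr\big)\Big(\sum_{j=1}^n\sigma_j+Kc\Big).
\]
\end{lemma}

\begin{proof}
Order the jobs so that $\sigma_1\le\cdots\le\sigma_n$, and take $d_i=r\sigma_i$.
The weights $\sigma_{k-1},\sigma_{k-2},\ldots$ are non-negative and non-increasing.
Summation by parts therefore gives, for each $j\le k-1$,
\[
\sum_{i=k-j}^{k-1}\sigma_i(\xi_i-r)\le\sigma_{k-1}\max_{0\le j'\le j}\sum_{i=k-j'}^{k-1}(\xi_i-r).
\]
By \eqref{lags}, $\E[W_k]\le\sigma_{k-1}f_\infty(r)$ for $k\ge2$, and $\E[L_n]\le Kf_\infty(r)+r\sum_j\sigma_j$.
Adding the costs proves the claim.
\end{proof}

\section{Lower bound on an optimal sequence}\label{lower}

We first bound $\OPT$ from below, so that additive estimates can be turned into ratios.

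\begin{lemma}\label{scale}
Every $K$-regular instance satisfies $\OPT\ge n\sqrt c/C$.
\end{lemma}

\begin{proof}
Fix an order and a schedule.
Let $m=\lceil c/(4K)\rceil$, so that $m\le n/2$ and $m\le Kc$.
By \eqref{lindley}, for $k\le n-m$,
\[
|S_{k+m}-S_k-(t_{k+m}-t_k)|\le W_k+W_{k+m}+L_{k+m}-L_k .
\]
A mean-zero variable $R$ satisfies $\E|R-d|\ge\frac12\E|R|$ for every constant $d$, because $|d|\le\E|R-d|$.
By Lemma~\ref{walk}, the left side therefore has mean at least $\sqrt m/C$.
Summing over $k$ yields
\[
(n-m)\sqrt m/C\le2\sum_k\E[W_k]+m\,\E[L_n]\le2KJ(t).\qedhere
\]
\end{proof}

The next bound nearly matches Lemma~\ref{upper}.
Its proof adapts the coupling of \cite{GKLSS}; the use of a stationary problem with a finite window follows Xin and Goldberg \cite{XG}.
For an integer $\ell>c$, the convex function $f_\ell(r)+cr$ tends to infinity as $|r|\to\infty$.
Let $r_\ell$ be a minimizer and $m_\ell$ the minimum value, and note that $m_\ell\ge0$.

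\begin{lemma}\label{coupling}
Under the assumptions of Theorem~\ref{thmlong}, for every integer $\ell>c$,
\[
\OPT\ge m_\ell\Big(\sum_{j=1}^n\sigma_j-K\ell\Big).
\]
\end{lemma}

\begin{proof}
Let $\tau^-$ and $\tau^+$ be the smallest and largest maximizers of $\Xi_j-jr_\ell$ over $0\le j\le\ell$.
The right and left derivatives of $f_\ell$ at $r_\ell$ are $-\E[\tau^-]$ and $-\E[\tau^+]$.
Hence $\E[\tau^-]\le c\le\E[\tau^+]$.
Choosing between the two indices with an independent coin gives a maximizer $\tau$ with $\E[\tau]=c$.
Define
\[
\alpha_j=\E\big[\xi_j\mathbf 1\{\tau\ge j\}\big],\qquad\beta_j=\p(\tau\ge j),\qquad j\ge1.
\]
The indicator $\mathbf 1\{\tau\ge j\}$ is non-decreasing in $\xi_j$, so $\alpha_j\ge0$.
Moreover, $\alpha_j=0$ for $j>\ell$, and
\[
\sum_j\alpha_j=\E[\Xi_\tau]=f_\ell(r_\ell)+cr_\ell=m_\ell,\qquad\sum_j\beta_j=c .
\]

Fix any order and schedule.
Apply the rule defining $\tau$ to the reversed sequence $\xi_{k-1},\xi_{k-2},\ldots$, obtaining an index $\tau_k$.
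Evaluating the maximum in \eqref{lags} at $\min(\tau_k,k-1)$ gives
\[
\E[W_k]\ge\sum_{j=1}^{k-1}\big(\sigma_{k-j}\alpha_j-d_{k-j}\beta_j\big).
\]
Interchanging the order of summation, we obtain
\begin{equation}\label{count1}
\sum_{k=1}^n\E[W_k]\ge\sum_{i=1}^{n-1}\sum_{j=1}^{n-i}\big(\sigma_i\alpha_j-d_i\beta_j\big).
\end{equation}
Next let $\tilde\tau$ be independent of the durations, with $\p(\tilde\tau\ge j)=c^{-1}\sum_{j'>j}\beta_{j'}$ for $j\ge1$.
Evaluating $W_n$ at $\min(\tilde\tau,n-1)$ gives
\begin{equation}\label{count2}
c\,\E[W_n]\ge-\sum_{i=1}^{n-1}d_i\sum_{j>n-i}\beta_j .
\end{equation}
Add \eqref{count1}, \eqref{count2} and $c\sum_id_i$.
By \eqref{lags} the left side is $J(t)$, and on the right the coefficient of every $d_i$ is $c-\sum_j\beta_j=0$.
Consequently
\[
J(t)\ge\sum_{i=1}^{n-1}\sigma_i\sum_{j=1}^{n-i}\alpha_j\ge m_\ell\sum_{i\le n-\ell}\sigma_i .\qedhere
\]
\end{proof}

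\section{Difference between the sorted order and an arbitrary order}\label{difference}

\subsection{Passing to and from the Brownian model.}

Fix an order $\pi$, and suppose the $X_j$ and $B$ are defined on one probability space.
Let $V^G(\pi)$ be the value of this order when each $X_k$ is replaced by $B_{v_k}-B_{v_{k-1}}$.
For $\epsilon\ge0$, define
\[
\Delta_k=S_k-B_{v_{k-1}},\qquad O_k=\max_{v_{k-1}\le s\le v_k}|B_s-B_{v_{k-1}}|,
\]
\[
M_k=\max_{j\le k}\big(|\Delta_k-\Delta_j|+O_j-\epsilon(k-j)\big),\qquad
\mathcal E=\Big(c+\sum_kh_k\Big)\max_k\E[M_k]+c\epsilon n .
\]

\begin{lemma}\label{transfer}
We have $V(\pi)\le V^G(\pi)+\mathcal E$.
Also, $\cB(g)\le V(\pi)+\mathcal E$ for every bounded measurable $g\ge0$ satisfying $\int_{v_{k-1}}^{v_k}g=h_k$ for all $k$.
\end{lemma}

\begin{proof}
Given a schedule $t$, put $t'_k=t_k+\epsilon(k-1)$.
Let $L_k^G$ be the idle time of $t$ with Gaussian durations.
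By \eqref{lindley}, the idle time of $t'$ with the original durations satisfies
\[
L'_k\le L^G_k+M_k-\Delta_k+\epsilon(k-1).
\]
Since $\E[\Delta_k]=0$, the mean wait $\E[L'_k]-t'_k$ exceeds $\E[L^G_k]-t_k$ by at most $\E[M_k]$.
The mean total idle time increases by at most $\E[M_n]+\epsilon n$.
This proves the first inequality.

For the second, let $L_k$ be the idle time of $t$ with the original durations.
Let $\bar b=t'_k$ on $[v_{k-1},v_k)$, with $\bar b(T)=t'_n$.
For $s$ in the $k$th interval,
\[
\sup_{u\le s}\big(\bar b(u)-B_u\big)\le L_k+M_k+\Delta_k+\epsilon(k-1).
\]
For all large $N$, the function $b_N(s)=\inf_u\{\bar b(u)+N|s-u|\}$ is a barrier.
It satisfies $b_N\le\bar b$ and converges boundedly to $\bar b$ away from the jumps.
On the $k$th interval its mean wait is at most $\E[W_k]+\E[M_k]+\bar b-b_N$.
Its mean total idle time is at most $\E[L_n]+\E[M_n]+\epsilon n$.
Integrate against $g$ and let $N\to\infty$.
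\end{proof}

The error can be made small uniformly in the length of the session.
The proof is in the appendix.

\begin{lemma}\label{strong}
For a $K$-regular instance and any order, the coupling and $\epsilon$ can be chosen so that $\mathcal E\le Cnc^{1/3}$.
\end{lemma}

\subsection{A rearrangement inequality.}

We now come to the central estimate.

\begin{theorem}\label{rearrange}
Let $b$ be a barrier with mean wait $w$ and idle time $\Lambda$.
Let $0=v_0<\cdots<v_n=T$, and suppose $0<\omega_2\le\cdots\le\omega_n$ satisfy
\begin{equation}\label{levels}
\big|\{s\in[0,T]:w(s)\le\omega_k\}\big|>v_{k-1},\qquad k=2,\ldots,n.
\end{equation}
For the jobs $X_k=B_{v_k}-B_{v_{k-1}}$, let $t$ be the schedule with $\E[W_k]=\omega_k$ for $k\ge2$.
Then
\[
\E[L_n]\le\E[\Lambda_T].
\]
\end{theorem}

This schedule is determined recursively.
Indeed, $W_k=(L_{k-1}+S_k-t_k)^+$, whose mean decreases continuously and strictly from $\infty$ to $0$ as $t_k$ increases.

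The idea of integrating a differential equation over level sets comes from the symmetrization method of Talenti \cite{Talenti} and Alvino et al.\ \cite{ATDL}.
Here the variable being rearranged is time, and we first need suitable coordinates.

Put $Z_s=B_s+\Lambda_s$.
Put $Z^*_0=0$, and $Z^*_s=B_s+L_k$ for $s\in(v_{k-1},v_k]$.
For $p>0$, let $y(s,p)$ be the unique solution of $\E[(Z_s-y)^+]=p$.
Equivalently, $y(s,p)$ minimizes $py+\Pi(s,y)$, where
\[
\Pi(s,y)=\tfrac12\E\big[((Z_s-y)^+)^2\big].
\]
Define
\[
F(s,p)=\p\big(Z_s\le y(s,p)\big),\qquad U=\frac F{1-F},\qquad
H(s,p)=\min_y\{py+\Pi(s,y)\}+\frac{p^2-s}2 .
\]
Note that $F<1$ and $H(0,p)=0$.
Define $y^*,\Pi^*,F^*,U^*,H^*$ in the same way from $Z^*$, and set $\omega_{n+1}=\infty$.
Subscripts on $\Pi,F,U,H$ denote partial derivatives.

\begin{lemma}\label{transform}
The following hold.
\begin{enumerate}
\item[(i)] For $s>0$, the functions $H(s,\cdot)$ and $H^*(s,\cdot)$ are twice continuously differentiable, with $H_{pp}=-U$ and $H^*_{pp}=-U^*$.
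\item[(ii)] $F$ is continuous on $[0,T]\times(0,\infty)$ and vanishes where $p\ge w(s)$.
Where $p<w(s)$, it is smooth and $U_s=\frac12F_{pp}$.
\item[(iii)] $H(T,p)+\frac12\int_0^TF(u,p)\,du\ge0$ for all $p>0$.
\item[(iv)] $F^*(s,p)>0$ for $s>0$.
If $s\in(v_{k-1},v_k]$ and $p<\omega_{k+1}$, then $F^*(\cdot,p)$ is continuous at $s$, and
\[
H^*(T,p)+\tfrac12\int_s^TF^*(u,p)\,du=H^*(s,p).
\]
This identity also holds at $s=0$ when $p<\omega_2$.
\item[(v)] As $p\downarrow0$, we have $H(T,p)\to-T/2$ and $F(s,p)\to1$ for each $s>0$.
As $p\to\infty$, we have $H(T,p)/p\to\E[\Lambda_T]$.
The same limits hold for the starred functions, with $L_n$ in place of $\Lambda_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $b$ as a constant beyond $T$.
For $s<s'$, It\^o's formula gives
\begin{equation}\label{ito}
\Pi(s',y)-\Pi(s,y)=\frac12\int_s^{s'}\p(Z_u>y)\,du+\E\int_s^{s'}(Z_u-y)^+\,d\Lambda_u .
\end{equation}
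The last term is non-negative.
It vanishes if $y\ge\max_{[s,s']}b$, since $\Lambda$ increases only when $Z_u=b(u)$.
Thus $\Pi_s=\frac12\Pi_{yy}$ in the sense of distributions on $\{s>0,\ y>b(s)\}$, and $\Pi$ is smooth there.
In particular, $Z_s$ has no atom above $b(s)$.
If $\gamma$ is a Lipschitz constant for $b$, then for $s>0$,
\[
Z_s-b(s)\ge\sup_{0\le u\le s}(B_s-B_{s-u}-\gamma u)>0\quad\text{almost surely}.
\]
So $Z_s$ has no atoms at all.
For $s>0$, the variable $Z^*_s$ has a positive smooth density, because it contains an independent Gaussian increment.

The envelope theorem gives $H_p=y+p$, and implicit differentiation gives $y_p=-1/(1-F)$.
The same holds for the starred functions, which proves (i).

Since $w(s)=\E[(Z_s-b(s))^+]$, the conditions $p<w(s)$ and $y(s,p)>b(s)$ are equivalent.
Hence $F=0$ where $p\ge w(s)$.
For fixed $p$ this includes all small $s$, because $w$ is continuous and $w(0)=0$.
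For $s>0$, continuity of $F$ follows from the $L^2$-continuity of $Z_s$ and the absence of atoms.
Where $p<w(s)$, the implicit function theorem gives smoothness, and \eqref{ito} gives $H_s=-F/2$.
Therefore $U_s=-H_{pps}=F_{pp}/2$, proving (ii).

For (iii), apply \eqref{ito} at $y=y(s',p)$ to obtain
\[
H(s',p)-H(s,p)\ge-\frac12\int_s^{s'}\p\big(Z_u\le y(s',p)\big)\,du .
\]
Sum over a partition of $[0,T]$, let its mesh tend to zero, and use bounded convergence.

For (iv), $Z^*$ moves as a Brownian motion between grid points, so $H^*_s=-F^*/2$ there.
Immediately after $v_j$, where $1\le j<n$, it jumps to $\max(Z^*_{v_j},t_{j+1})$.
This jump changes neither $\Pi^*$ nor the distribution function at any $y>t_{j+1}$.
Since $\E[(Z^*_{v_j}-t_{j+1})^+]=\omega_{j+1}$, both $H^*(\cdot,p)$ and $F^*(\cdot,p)$ are continuous at $v_j$ whenever $p<\omega_{j+1}$.
The $\omega_j$ are non-decreasing, so $p<\omega_{k+1}$ guarantees this for every $j\ge k$.
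Integrating $H^*_s=-F^*/2$ proves (iv).

Finally, $Z_s\ge B_s$ is unbounded above for $s>0$, so $y(s,p)\to\infty$ and $F(s,p)\to1$ as $p\downarrow0$.
The quantity $\min_y\{py+\Pi(T,y)\}$ is then eventually non-negative.
Its upper limit is at most $\inf_y\Pi(T,y)=0$, so $H(T,p)\to-T/2$.
As $p\to\infty$,
\[
H_p(T,p)=\E\big[\max\big(Z_T,y(T,p)\big)\big]\longrightarrow\E[Z_T]=\E[\Lambda_T].
\]
The same reasoning applies to $Z^*$, proving (v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rearrange}]
Suppose the conclusion fails.
Choose $\theta\in(0,1)$ and $\lambda>0$ with $\theta\,\E[L_n]>\E[\Lambda_T]+\lambda$.
For a measurable set $A\subseteq[0,T]$ and $p>0$, put $s(A)=T-|A|$ and
\[
\Phi(A,p)=\theta\Big(H^*(T,p)+\frac12\int_{s(A)}^TF^*(u,p)\,du\Big)
-\Big(H(T,p)+\frac12\int_AF(u,p)\,du\Big)-\lambda p .
\]
We show that $\Phi$ has a global minimizer, and then that it is strictly concave in $p$ at that minimizer.

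\emph{Step 1: a minimizer exists.}
By parts (iii) and (iv) of Lemma~\ref{transform}, $\Phi([0,T],p)\le-\lambda p<0$ for $p<\omega_2$.
By part (v), uniformly in $A$,
\[
\lim_{p\downarrow0}\Phi(A,p)=\frac{(1-\theta)s(A)}2\ge0,\qquad
\lim_{p\to\infty}\frac{\Phi(A,p)}p=\theta\,\E[L_n]-\E[\Lambda_T]-\lambda>0 .
\]
For fixed $p$ and $|A|$, the integral $\int_AF(u,p)\,du$ is maximized by taking the times at which $F$ is largest.
The maximum value is continuous in $(|A|,p)$.
Hence $\Phi$ attains its minimum at some $(A,p_0)$ with $0<p_0<\infty$.
Write $s_0=s(A)$.

\emph{Step 2: locating the minimizer.}
Let $A_0=\{u:w(u)\le p_0\}$.
This set has positive measure, and $F(\cdot,p_0)=0$ on it.
If $|A\cap A_0|>0$, removing $A\cap A_0$ from $A$ strictly decreases $\Phi$, because $F^*>0$.
Therefore $s_0\ge|A_0|>0$.
Choose $k$ with $s_0\in(v_{k-1},v_k]$.
If $p_0\ge\omega_{k+1}$, then \eqref{levels} gives $|A_0|>v_k\ge s_0$, which is impossible.
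Thus $p_0<\omega_{k+1}$, and part (iv) applies at $(s_0,p)$ for all $p$ near $p_0$.

\emph{Step 3: the minimizing set is a superlevel set.}
Put $\phi=F^*(s_0,p_0)\in(0,1)$.
By the continuity in part (iv), adding to $A$ a set $A'\subseteq A^c$ of small measure changes $\Phi$ by
\[
\frac12\int_{A'}\big(\theta\phi-F(u,p_0)\big)\,du+o(|A'|).
\]
Removing a small set $A'\subseteq A$ changes $\Phi$ by the negative of this integral term, again up to $o(|A'|)$.
Minimality therefore implies, after modifying $A$ on a null set, that
\begin{equation}\label{superlevel}
\{u:F(u,p_0)>\theta\phi\}\subseteq A\subseteq\{u:F(u,p_0)\ge\theta\phi\}.
\end{equation}

\emph{Step 4: the second derivative.}
Let $\kappa=\theta\phi/(1-\theta\phi)>0$.
The right-hand set in \eqref{superlevel} is compact and lies where $p_0<w(u)$.
By part (ii), we may differentiate $\int_AF$ twice in $p$ under the integral sign.
Also by part (ii), the function $u\mapsto(U(u,p_0)-\kappa)^+$ is Lipschitz and vanishes at $0$.
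Since $U_s=0$ almost everywhere on $\{u:U(u,p_0)=\kappa\}$, relation \eqref{superlevel} gives
\[
\frac12\int_AF_{pp}(u,p_0)\,du=\int_AU_s(u,p_0)\,du=\big(U(T,p_0)-\kappa\big)^+ .
\]
Near $p_0$, the first parenthesis in $\Phi(A,p)$ equals $H^*(s_0,p)$.
Using part (i), we conclude that
\begin{align*}
\Phi_{pp}(A,p_0)&=-\theta\,U^*(s_0,p_0)+U(T,p_0)-\big(U(T,p_0)-\kappa\big)^+\\
&\le-\frac{\theta\phi}{1-\phi}+\frac{\theta\phi}{1-\theta\phi}<0 .
\end{align*}
This contradicts the fact that $p_0$ minimizes $\Phi(A,\cdot)$.
\end{proof}

\begin{corollary}\label{sorted}
Let $g\ge0$ be bounded and measurable, and let $0=v_0<\cdots<v_n=T$.
Consider Gaussian jobs with variances $v_k-v_{k-1}$ and waiting costs $h_k=\int_{v_{k-1}}^{v_k}g^\downarrow$.
The value of the order $1,\ldots,n$ is at most $\cB(g)$.
\end{corollary}

\begin{proof}
Fix a barrier, and let $w^\uparrow(s)=\inf\{p:|\{w\le p\}|>s\}$ be the non-decreasing rearrangement of its mean wait.
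For $\delta>0$, the numbers $\omega_k=w^\uparrow(v_{k-1})+\delta$ satisfy the hypotheses of Theorem~\ref{rearrange}.
The resulting schedule costs at most
\[
\sum_{k=2}^nh_k\omega_k+c\,\E[\Lambda_T]\le\int_0^Tg^\downarrow w^\uparrow+\delta\int_0^Tg+c\,\E[\Lambda_T].
\]
The Hardy--Littlewood rearrangement inequality \cite{HLP} gives $\int g^\downarrow w^\uparrow\le\int gw$.
Let $\delta\downarrow0$ and take the infimum over barriers.
\end{proof}

\section{Proof of main results}\label{proofs}

\subsection{Proof of Theorems~\ref{thmheavy} and \ref{thmbrown}.}

Let $\pi$ be an optimal order and $\pi^*$ the SVF order, so that $g_{\pi^*}=g_\pi^\downarrow$ almost everywhere.
Apply Lemmas~\ref{transfer} and \ref{strong} to each of these orders, and Corollary~\ref{sorted} between them:
\[
\SVF\le V^G(\pi^*)+Cnc^{1/3}\le\cB(g_\pi)+Cnc^{1/3}\le\OPT+Cnc^{1/3}.
\]
Dividing by $\OPT$ and using Lemma~\ref{scale} proves Theorem~\ref{thmheavy}.

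For Theorem~\ref{thmbrown}, take $v_k=kT/n$ in Corollary~\ref{sorted}.
Apply the second part of Lemma~\ref{transfer} to these Gaussian jobs, with $\Delta_k=0$ and $\epsilon=0$.
This gives
\[
\cB(g^\downarrow)\le\cB(g)+\Big(c+\int_0^Tg\Big)\,\E\max_{k\le n}O_k .
\]
The last expectation tends to zero as $n\to\infty$, by continuity of $B$ and dominated convergence.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thmlong} and Corollary~\ref{coruniform}.}

We may assume that $n/c$ exceeds a sufficiently large constant depending on $K$.
Otherwise the claim follows from Theorem~\ref{thmheavy} after increasing $C$.
Set $\ell=\lceil c^{1/7}n^{6/7}\rceil$, so that $\ell/c$ is also large.

Split the supremum defining $f_\infty$ at $\lceil c\rceil$ and apply Lemma~\ref{walk}.
This gives $f_\infty(c^{-1/2})\le C\sqrt c$, and hence
\begin{equation}\label{mbound}
m_\ell\le C\sqrt c .
\end{equation}
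We claim that $r_\ell\ge0$.
For $r<0$, the quantity $\E[(\Xi_\ell-\ell r)^+]$ is at least each of $\E[\Xi_\ell^+]$ and $\ell|r|$.
Since $\ell\ge2c$,
\[
f_\ell(r)+cr\ge\tfrac12\E[\Xi_\ell^+]+\big(\tfrac\ell2-c\big)|r|\ge\sqrt\ell/C .
\]
For large $\ell/c$, this exceeds the bound in \eqref{mbound}, proving the claim.

Now take $r=r_\ell+\delta$ with $\delta=(c\sqrt\ell)^{-1/3}$.
Since $r_\ell\ge0$, Lemma~\ref{walk} yields
\[
f_\infty(r)+cr\le m_\ell+c\delta+\E\sup_{j\ge\ell}(\Xi_j-j\delta)^+\le m_\ell+C\sqrt c\,(c/\ell)^{1/6}.
\]
Combining this with Lemmas~\ref{upper} and \ref{coupling} and with \eqref{mbound}, we find
\[
\SVF-\OPT\le K(c+\ell)m_\ell+Cn\sqrt c\,(c/\ell)^{1/6}\le Cn\sqrt c\,(c/n)^{1/7}.
\]
Lemma~\ref{scale} completes the proof of Theorem~\ref{thmlong}.

For Corollary~\ref{coruniform}, use Theorem~\ref{thmheavy} when $c\ge n^{6/13}$ and Theorem~\ref{thmlong} otherwise.
\hfill$\square$

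\section{Conclusion}\label{conclusion}

We have shown that the smallest-variance-first rule remains asymptotically optimal when every order is paired with its best appointment times.
For a common location-scale family, the guarantee is uniform from constant idle-time costs up to costs proportional to the number of jobs.
When idling is expensive, it extends to unrelated distributions and job-specific waiting costs.
The reason is that the Brownian problem is solved exactly by sorting.

Several questions remain.
The most prominent is exact optimality for finitely many exponential or normal jobs.
Our proof of Theorem~\ref{rearrange} uses the fact that $F(s,p)$ vanishes whenever $p\ge w(s)$.
This holds for a continuously enforced barrier but fails between discrete appointments, so a finite version would need a further idea.
We have also made no attempt to optimize the exponents or constants, and sharper bounds would be needed to explain the rule's performance in short sessions.
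Finally, it would be useful to know what replaces the rule when there are several servers or a penalty for running past a fixed closing time.

\section{Appendix}\label{appendix}

\subsection{Proof of Lemma~\ref{walk}.}

The Doob, Marcinkiewicz--Zygmund and Minkowski inequalities give, for an absolute constant $C_1$,
\[
\E\max_{j\le\ell}|R_j|^3\le C_1\E\Big[\Big(\sum_{i\le\ell}\eta_i^2\Big)^{3/2}\Big]\le C_1\rho^3\ell^{3/2}.
\]
For the second estimate, split the indices into the ranges $[2^i\ell,2^{i+1}\ell)$ and use $(x-y)^+\le|x|^3/y^2$ for $y>0$.
The expectation is at most
\[
\sum_{i\ge0}\frac{C_1\rho^3(2^{i+1}\ell)^{3/2}}{(a2^i\ell)^2},
\]
which is an absolute constant times $\rho^3a^{-2}\ell^{-1/2}$.
The third estimate follows from the first and from $(\E[R_\ell^2])^2\le\E|R_\ell|\,\E|R_\ell|^3$.
\hfill$\square$

\subsection{Proof of Lemma~\ref{strong}.}

We use the following theorem of Sakhanenko \cite{Sakhanenko}.
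Given independent mean-zero variables $X_1,\ldots,X_N$ with finite third moments, one can construct them on a common space with independent normal variables $G_j$, of mean zero and the same variances, so that
\[
\E\max_{k\le N}\Big|\sum_{j\le k}(X_j-G_j)\Big|^3\le C_2\sum_{j\le N}\E|X_j|^3 ,
\]
where $C_2$ is an absolute constant.

Divide the ordered jobs into consecutive blocks of size $N=\lceil c\rceil$, the last possibly shorter.
Apply the theorem independently in each block.
Fill in Brownian bridges to obtain a Brownian motion with $B_{v_j}-B_{v_{j-1}}=G_j$.
For block $i$, let $Y_i$ be the largest absolute partial sum of the $X_j-G_j$ within the block, plus the largest $O_j$ in the block.
The $Y_i$ are independent.
Since $\E[O_j^3]\le C$, they satisfy $\E[Y_i^3]\le\rho^3$ for some $\rho=CN^{1/3}$.

Take $\epsilon=4\rho/N$.
If $j\le k$ lie in blocks $i\le l$, then
\[
|\Delta_k-\Delta_j|+O_j\le2\sum_{i'=i}^lY_{i'},\qquad k-j\ge N(l-i-1).
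\]
Therefore
\[
M_k\le8\rho+2\max_{i\le l}\sum_{i'=i}^l(Y_{i'}-2\rho).
\]
We have $\E[Y_i]\le\rho$ and $\E|Y_i-\E[Y_i]|^3\le(2\rho)^3$.
Applying Lemma~\ref{walk} to the reversed centered sequence, with $a=\rho$ and $\ell=1$, gives $\E[M_k]\le C\rho$.
Finally, $c\epsilon n\le4\rho n$, $c+\sum_kh_k\le2Kn$ and $N\le Cc$.
Hence $\mathcal E\le Cnc^{1/3}$.
\hfill$\square$

\end{document}
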